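\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\hb}{\hat b}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ul}{\underline}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Product formulas for the many-particle generalizations of the relativistic and nonrelativistic conical functions}
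\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relativistic conical function is the $N=2$ case of the joint eigenfunctions of the hyperbolic relativistic Calogero-Moser $N$-particle system. We extend its product formula, due to Halln\"as and Ruijsenaars, to all $N$ and the full coupling range. For $N=3$ the kernel is a fourfold integral that is invariant under the Weyl group of $E_6$. For the nonrelativistic 3-particle eigenfunctions we prove a product formula with a probability measure for every positive coupling. This settles the $A_2$ case of the positivity conjecture for generalized Bessel functions. For $N>2$ the relativistic kernel is shown to be nonnegative only in the free cases.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with product formulas for the eigenfunctions of hyperbolic Calogero-Moser systems with more than two particles. Its starting point is the main theorem of Halln\"as and Ruijsenaars~\cite{HR18}, which writes a product of two relativistic conical functions as an integral over a single one.

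We fix $a_+,a_->0$ and put
\be
\alpha\equiv 2\pi/a_+a_-,\quad a\equiv(a_++a_-)/2,\quad \hb\equiv 2a-b,\qquad b\in(0,2a).
\ee
With $G$ the hyperbolic gamma function (cf.~Appendix~A of~\cite{HR18}), we define
\be
K(b;s)\equiv\prod_{\pm}G(\pm s-ib/2),\qquad w(b;s)\equiv\prod_{\pm}\frac{G(\pm s+ia)}{G(\pm s+ia-ib)},
\ee
and $\kappa(b)\equiv\sqrt{a_+a_-}\,G(ia-ib)>0$, so that $\kappa(b)\kappa(\hb)=a_+a_-$. For real $s$ one has
\be\label{Kw}
0<K(b;s)\le Ce^{-\alpha b|s|/2},\qquad 0\le w(b;s)\le Ce^{\alpha b|s|}.
\ee
Up to normalization, the relativistic conical function is
\be
J(b;x,v)=\int_\R dz\,K(b;z+x/2)K(b;z-x/2)e^{i\alpha zv},
\ee
and Theorem~2.4 of~\cite{HR18} states that for real $x,y,v$
\be\label{HR}
J(b;x,v)J(b;y,v)=\frac12\int_0^\infty dz\,w(b;z)J(b;z,v)\prod_{\pm,\pm}K(b;(x\pm y\pm z)/2).
\ee

To define the $N$-particle functions, we write $\ul x\equiv x_1+\dots+x_n$, $x'\equiv(x_1,\dots,x_{n-1})$ and $\one\equiv(1,\dots,1)$. For $x\in\R^n$ and $t\in\R^m$ we set
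\be
\cS(b;x,t)\equiv\prod_{j,k}K(b;x_j-t_k),\qquad d\mu_n(b;x)\equiv\frac{dx}{n!\,\kappa(b)^n}\prod_{j<k}w(b;x_j-x_k).
\ee
Starting from $\Psi_1(x,v)\equiv e^{i\alpha xv}$, let
\be\label{rec}
\Psi_N(b;x,v)\equiv\int d\mu_{N-1}(b;t)\,e^{i\alpha v_N(\ul x-\ul t)}\cS(b;x,t)\Psi_{N-1}(b;t,v').
\ee
This is $\kappa(b)^{-N(N-1)/2}$ times the joint eigenfunction $J_N$ of~\cite{HR14}. We usually omit the argument $b$. Directly from~\eqref{rec},
\begin{gather}
\Psi_N(x+c\one,v)=e^{i\alpha c\ul v}\Psi_N(x,v),\qquad \Psi_N(x,v+c\one)=e^{i\alpha c\ul x}\Psi_N(x,v),\label{shift}\\
\overline{\Psi_N(x,v)}=\Psi_N(-x,v)=\Psi_N(x,-v).\label{conj}
\end{gather}

We rely on three results of Belousov, Derkachov, Kharchev and Khoroshkin, which we state for real arguments and in our normalization. First, $\Psi_N$ is symmetric in $x$ and in $v$, and by Theorem~5 of~\cite{BDKKa} it satisfies
\be\label{dual}
\Psi_N(b;x,v)=\Psi_N(\hb;v,x).
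\ee
Secondly, Theorem~4 of~\cite{BDKKa} diagonalizes the Baxter operators:
\be\label{Bax}
\int d\mu_N(b;t)\,e^{i\alpha p(\ul x-\ul t)}\cS(b;x,t)\Psi_N(t,v)=\prod_{j=1}^NK(\hb;p-v_j)\,\Psi_N(x,v).
\ee
Thirdly, by Theorems~1 and~2 of~\cite{BDKKb}, $\Psi_N$ is the kernel of a unitary map between the symmetric subspaces of $L^2(d\mu_N(b))$ and $L^2(d\mu_N(\hb))$.

We remove the center of mass by defining a measure $\nu_n$ on $\R^n_0\equiv\{x\in\R^n\mid\ul x=0\}$ through
\be\label{nu}
d\mu_n(b;x+c\one)=\sqrt{n/a_+a_-}\;dc\,d\nu_n(b;x).
\ee
By~\eqref{shift}, $\Psi_N$ is then also the kernel of a unitary map $\cF$ between the symmetric subspaces of $L^2(d\nu_N(b))$ and $L^2(d\nu_N(\hb))$.

For $N=2$, equation~\eqref{Bax} is a Fourier transform of~\eqref{HR}. For $N>2$ it involves one free parameter, whereas a product formula needs $N-1$. To our knowledge no such formula has been proved for $N>2$. The recent derivation of~\eqref{HR} from the Moore-Seiberg identity~\cite{AS26} is also confined to two particles.

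Our results are arranged as follows. In Section~2 we prove, for all $N\ge2$ and $b\in(0,2a)$,
\be\label{main}
\Psi_N(x,v)\Psi_N(y,v)=\int_{\R^N_0}d\nu_N(b;z)\,\cK_N(b;x,y,-z)\Psi_N(z,v),
\ee
cf.~Theorem~\ref{Tmain}. The kernel is an explicit integral of hyperbolic gamma functions, and it is symmetric in its three arguments. The formula holds pointwise, converges absolutely, and reduces to~\eqref{HR} for $N=2$.

In Section~3 we show that $\cK_3$ is invariant under the Weyl group of $E_6$. This symmetry is expected from gauge theory~\cite{AS07,BTX10}, and it was obtained for $a_+=a_-=b$ in~\cite{NTY11}. Our formula for $\cK_3$ is a hyperbolic analog of the index formula of~\cite{GRRY10}, and is related to the separation of variables in~\cite{KS96}. We also prove $\cK_N\ge0$ for $b=a_\pm$ and all $N$. The kernel in~\eqref{HR} is positive for every $b$, but we have not been able to prove this for $N>2$.

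For three nonrelativistic particles we do obtain positivity for all couplings. The eigenfunctions are then the Heckman-Opdam functions $\phi_\lambda$ of type $A_2$, cf.~\cite{HR15}. In Section~4 we prove that for every coupling $g>0$
\be\label{nr}
\phi_\lambda(X)\phi_\lambda(Y)=\int\phi_\lambda(Z)\,d\pi^g_{X,Y}(Z),
\ee
with $\pi^g_{X,Y}$ a compactly supported probability measure independent of $\lambda$. This is not the limit of~\eqref{main}. It is the 3-particle version of the classical translation formula for the conical function~\cite{Koo84}.

It is conjectured that generalized Bessel functions have such a positive product formula for every root system and every nonnegative multiplicity, see~\cite{Ros03} and Remark~3.23 of the recent survey~\cite{RV26}. Corollary~\ref{Cbes} proves this for $A_2$, where symmetric spaces only cover $g=1/2,1,2,4$. For $g>1/2$ our measure comes from a density on unistochastic matrices that Dunkl used for the intertwining operator~\cite{Dun95,DZ09}. That step is close in spirit to the work of Bakry and Zribi on the compact $A_2$ case~\cite{BZ17}. For $g\le1/2$ the density is not integrable, and this is the main difficulty. We overcome it by comparing two cycles on a cubic surface in Appendix~B. Appendix~A contains the bounds used in Section~2.

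\section{Product formulas for $\Psi_N(b;x,v)$}

By~\eqref{dual}, the recursion can be written in the spectral variables:
\be\label{drec}
\Psi_N(x,v)=\int d\mu_{N-1}(\hb;\ga)\,e^{i\alpha x_N(\ul v-\ul\ga)}\cS(\hb;v,\ga)\Psi_{N-1}(x',\ga).
\ee
The factor $\cS(\hb;v,\ga)$ is the eigenvalue of a product of $N-1$ Baxter operators. That product has the kernel
\be
\cQ(\ga;y,z)\equiv\int\prod_{j=1}^{N-2}d\mu_N(b;t^j)\prod_{j=1}^{N-1}e^{i\alpha\ga_j(\ul t^{j-1}-\ul t^j)}\cS(b;t^{j-1},t^j),
\ee
where $t^0\equiv y$ and $t^{N-1}\equiv z$. We are thus led to define, for $x,y,z\in\R_0^N$,
\be\label{KN}
\cK_N(b;x,y,z)\equiv\sqrt{\frac{N-1}N}\int d\nu_{N-1}(\hb;\ga)\,\Psi_{N-1}(x',\ga)\,\cQ(\ga;y+x_N\one,-z).
\ee
The weight in this integral grows exponentially, while $\cQ$ decays in $\ga$ only by oscillation. We therefore need simultaneous control of $\ga$ and $z$. Let $\|\cdot\|$ denote the $\ell^1$-norm, and put
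\be\label{dx}
d(x)\equiv\sum_{j<k}|x_j-x_k|,\qquad\beta\equiv\alpha b/2,\qquad\hat\beta\equiv\alpha\hb/2.
\ee
We fix $x,y\in\R_0^N$ and set $q_\ga(z)\equiv\cQ(\ga;y+x_N\one,z)$.

\begin{lemma}\label{Lq}
For $\ga\in\R_0^{N-1}$ and $v\in\R^N_0$ we have
\be\label{qhat}
\int d\nu_N(b;z)\,q_\ga(z)\Psi_N(z,v)=\sqrt{\frac N{a_+a_-}}\,\Psi_N(y,v)\int_\R dc\,e^{i\alpha Ncx_N}\cS(\hb;v+c\one,\ga).
\ee
Moreover, there are $C,\delta>0$ such that both $\sup_{z\in\R_0^N}|q_\ga(z)|$ and the norm of $e^{\delta\|z\|}q_\ga(z)$ in $L^2(d\nu_N(b))$ are at most $C\exp(-\hat\beta d(\ga)-\delta\|\ga\|)$.
\end{lemma}

\begin{proof}
We apply~\eqref{Bax} $N-1$ times, with spectral variable $v+c\one$. The multiple integral converges absolutely by~\eqref{A1} and~\eqref{A2}. Using~\eqref{shift} and~\eqref{nu}, we obtain
\begin{multline}
\sqrt{\frac N{a_+a_-}}\int_\R ds\,e^{i\alpha Ncs}\int d\nu_N(b;z)\,q_\ga(z+s\one)\Psi_N(z,v)\\
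=e^{i\alpha Ncx_N}\cS(\hb;v+c\one,\ga)\Psi_N(y,v).
\end{multline}
The inner integral is continuous and integrable in $s$, and the right-hand side is integrable in $c$. Fourier inversion at $s=0$ gives~\eqref{qhat}.

From~\eqref{qhat} and~\eqref{A3} we get, for some $\eta>0$,
\be\label{Fq}
|(\cF q_\ga)(v)|\le C|\Psi_N(y,v)|\exp(-\hat\beta d(\ga)-\eta\|\ga\|-\eta\|v\|).
\ee
By~\eqref{Kw} and~\eqref{A1}, the density of $|\Psi_N(y,v)\Psi_N(z,v)|\,d\nu_N(\hb;v)$ is polynomially bounded in $v$, uniformly in $z$. Unitarity of $\cF$ and the inversion formula then show that the $L^2$-norm and the supremum of $q_\ga$ are both $O(\exp(-\hat\beta d(\ga)-\eta\|\ga\|))$.

Next, \eqref{A2} shows that the $L^2$-norm of $e^{\beta\|z\|/4}q_\ga$ is bounded uniformly in $\ga$. For $\theta\in(0,1)$, H\"older's inequality gives
\be
\big\|e^{\theta\beta\|z\|/4}q_\ga\big\|_{L^2}\le C\exp\big(-(1-\theta)(\hat\beta d(\ga)+\eta\|\ga\|)\big).
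\ee
Since $d(\ga)\le N\|\ga\|$, it suffices to take $\theta$ small.
\end{proof}

\begin{theorem}\label{Tmain}
Let $N\ge2$, $b\in(0,2a)$ and $x,y,z,v\in\R^N_0$. Then the integrals in~\eqref{KN} and~\eqref{main} converge absolutely, and the product formula~\eqref{main} holds. Furthermore,
\be\label{triple}
\cK_N(b;x,y,z)=\int d\nu_N(\hb;v)\,\Psi_N(x,v)\Psi_N(y,v)\Psi_N(z,v).
\ee
In particular, $\cK_N$ is real, symmetric in $x,y,z$, and invariant under their simultaneous sign change.
\end{theorem}

\begin{proof}
By~\eqref{Kw} and~\eqref{A1}, the density of $|\Psi_{N-1}(x',\ga)|\,d\nu_{N-1}(\hb;\ga)$ is at most a polynomial times $e^{\hat\beta d(\ga)}$. By the same bounds, $e^{-\delta\|z\|}\Psi_N(z,v)$ lies in $L^2(d\nu_N(b))$. Lemma~\ref{Lq} and the Schwarz inequality now give absolute convergence of~\eqref{KN}, and of the double integral over $(\ga,z)$ in~\eqref{main}.

We may therefore integrate over $z$ first. By~\eqref{qhat}, the right-hand side of~\eqref{main} equals
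\be
\Psi_N(y,v)\sqrt{\frac{N-1}{a_+a_-}}\int d\nu_{N-1}(\hb;\ga)\int_\R dc\,e^{i\alpha Ncx_N}\cS(\hb;v,\ga-c\one)\Psi_{N-1}(x',\ga).
\ee
Put $\tilde\ga\equiv\ga-c\one$. The entries of $x'$ sum to $-x_N$, so~\eqref{shift} yields
\be
e^{i\alpha Ncx_N}\Psi_{N-1}(x',\ga)=e^{-i\alpha x_N\ul{\tilde\ga}}\Psi_{N-1}(x',\tilde\ga).
\ee
Now~\eqref{main} follows from~\eqref{nu} and~\eqref{drec}.

By Lemma~\ref{Lq}, the function $\cK_N(b;x,y,-\,\cdot\,)$ is continuous and square-integrable. Applying $\cF^{-1}$ to~\eqref{main} gives~\eqref{triple} for almost all $z$. The integrand in~\eqref{triple} is bounded by a polynomial times $e^{-\hat\beta d(v)}$, so both sides are continuous in $z$. The last assertion follows from~\eqref{triple} and~\eqref{conj}.
\end{proof}

Replacing $b$ by $\hb$ and using~\eqref{dual}, we obtain the $N$-particle version of Theorem~2.5 in~\cite{HR18}.

\begin{theorem}
For $N\ge2$, $b\in(0,2a)$ and $x,t,u\in\R_0^N$, we have
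\be
\Psi_N(b;x,t)\Psi_N(b;x,u)=\int d\nu_N(\hb;v)\,\cK_N(\hb;t,u,-v)\Psi_N(b;x,v).
\ee
\end{theorem}

Let us check the case $N=2$, identifying $z\in\R$ with $(z/2,-z/2)$. Then $\Psi_2=J/\kappa(b)$, the measure $\nu_1(\hb)$ is a point mass of size $\sqrt{a_+a_-}/\kappa(\hb)$, and
\be\label{nu2}
d\nu_2(b;z)=\sqrt{a_+a_-/8}\;\kappa(b)^{-2}w(b;z)\,dz.
\ee
Also, $\cQ$ becomes the product of the four $K$-functions in~\eqref{HR}. Since $\kappa(b)\kappa(\hb)=a_+a_-$, formula~\eqref{main} reduces to~\eqref{HR}, including the constant.

Finally, \eqref{triple} and Parseval's identity show that the integral operator with kernel $(y,z)\mapsto\cK_N(b;x,y,-z)$ is diagonalized by the eigenfunction transform, with the bounded multiplier $\Psi_N(x,\cdot)$. These operators thus form a commuting family with $N-1$ parameters, which extends Theorem~2.6 of~\cite{HR18}.

\section{An application to the 3-particle system and the free cases}

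On the Euclidean space $(\R_0^3)^3$, the 72 linear forms
\be\label{roots}
x_j-x_k,\quad y_j-y_k,\quad z_j-z_k\quad(j\ne k),\qquad\pm(x_j+y_k+z_l),
\ee
are the roots of $E_6$. By~\eqref{triple}, $\cK_3$ is invariant under the reflections in the first 18 of them. To handle the others we introduce
\be
m_j\equiv y_j+x_3/2,\qquad m_{3+j}\equiv-z_j-x_3/2,\qquad j=1,2,3.
\ee

\begin{theorem}
For $b\in(0,2a)$ we have
\begin{multline}\label{K3}
\cK_3(b;x,y,z)=\frac1{\sqrt{12a_+a_-}\,\kappa(\hb)}\int_\R dp\,w(\hb;p)J(b;x_1-x_2,p)\\
\times\int_{\R^3}d\mu_3(b;t)\,e^{-i\alpha p\ul t}\prod_{j=1}^3\prod_{l=1}^6K(b;t_j-m_l).
\end{multline}
This function is invariant under the Weyl group of $E_6$.
\end{theorem}

\begin{proof}
In~\eqref{KN} we put $\ga=(p/2,-p/2)$ and $t^1=t+x_3\one/2$, and use~\eqref{nu2} with $b\to\hb$. This gives~\eqref{K3}.

The six numbers $m_l$ sum to zero, and together with $x_1-x_2$ they determine $(x,y,z)$. The squared Euclidean norm of $(x,y,z)$ is $\sum_lm_l^2+(x_1-x_2)^2/2$. Hence swapping $m_3$ and $m_6$ at fixed $x_1-x_2$ is the orthogonal reflection in the root $m_3-m_6=x_3+y_3+z_3$. It leaves~\eqref{K3} unchanged. Conjugating it by permutations of the entries of $x$, $y$ and $z$, we get all remaining reflections.
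\end{proof}

Because of the oscillating factors, the sign of $\cK_N$ cannot be read off from~\eqref{KN} when $N>2$. In the free cases it can be found as follows.

\begin{proposition}
For all $N\ge2$ we have $\cK_N(a_\pm;x,y,z)\ge0$.
\end{proposition}

\begin{proof}
By symmetry we may take $b=a_+$. Put
\be
\Theta_\pm(v)\equiv\prod_{j<k}\frac{\pi(v_j-v_k)/a_\pm}{\sinh(\pi(v_j-v_k)/a_\pm)}=\prod_{n=1}^\infty\prod_{j<k}\Big(1+\frac{(v_j-v_k)^2}{n^2a_\pm^2}\Big)^{-1}.
\ee
We view vectors as diagonal matrices. Theorem~3.1 of~\cite{HR14}, rewritten with the Harish-Chandra integral, reads
\be
\Psi_N(a_+;x,v)=C\,\Theta_-(x)\Theta_+(v)\int_{U(N)}dU\,e^{i\alpha\tr(vUxU^*)},\qquad C>0.
\ee
Moreover, $w(a_-;s)=4\sinh^2(\pi s/a_+)$. Let $\widehat\Theta$ be the Fourier transform of $\Theta_+$, viewed as a conjugation invariant function on the traceless Hermitian matrices $V$. By~\eqref{triple} and Weyl's integration formula, $\cK_N$ is a positive multiple of the Haar average of $\widehat\Theta(U_1xU_1^*+U_2yU_2^*+U_3zU_3^*)$.

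By Bochner's theorem it remains to show that $\Theta_+$ is positive definite. Let $B$ be a matrix of independent standard complex Gaussians. For $V=v$ diagonal we have $\tr V[B,B^*]=\sum_{j,k}(v_j-v_k)|B_{jk}|^2$. Hence the $n$th factor of $\Theta_+$ is the expectation of $\exp(i\,\tr V[B,B^*]/na_+)$, which is positive definite.
\end{proof}

\section{Nonrelativistic product formulas}

In this section the entries of $X,Y\in(0,\infty)^3$ are labeled by $0,1,2$. Let $\phi_\lambda(X)$, $\lambda\in\C^3$, be the Heckman-Opdam function of type $A_2$ with multiplicity $g>0$. We include the center-of-mass factor and normalize by $\phi_\lambda(\one)=1$. We need two standard facts.

First, $\phi_\lambda(X)$ is continuous and symmetric in $X$ and entire in $\lambda$, and by Proposition~6.1 of~\cite{Opd95}
\be\label{Opd}
|\phi_\lambda(e^x)|\le\sqrt6\,\max_{\sigma\in S_3}\exp(\re\sigma(\lambda)\cdot x).
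\ee
Secondly, if $n$ is a partition and $\lambda=n+(g,0,-g)$, then $\phi_\lambda$ is a Jack polynomial, cf.~Section~VI.10 of~\cite{Mac95}. It is an eigenfunction of
\be
\cL\equiv\sum_i(X_i\partial_i)^2+g\sum_{i<j}\frac{X_i+X_j}{X_i-X_j}(X_i\partial_i-X_j\partial_j).
\ee
Up to a factor, it is the only symmetric polynomial with this eigenvalue whose monomials are dominated by $n$. Its coefficients are rational in $g$, without poles for $g>0$.

Let $dP$ be Lebesgue measure on the real $3\times3$ matrices with unit row and column sums, and put
\be\label{H}
H(P)\equiv P_{11}P_{12}P_{21}P_{22}-\tfrac14(P_{00}-P_{11}P_{22}-P_{12}P_{21})^2.
\ee
Let $\cU$ be the set of unistochastic matrices $P=(|U_{il}|^2)$, $U\in U(3)$. We use the following facts from Sections~3 and~4 of~\cite{DZ09}. The polynomial $H$ is invariant under row and column permutations, and $\cU$ consists of the matrices with nonnegative entries and $H\ge0$. The triangle formed by the three numbers $U_{il}\overline{U_{jl}}$, $l=0,1,2$, has area $\sqrt H/2$. Haar measure on $U(3)$ is mapped to a multiple of $H^{-1/2}dP$.

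For $P\in\cU$, let $Z=Z(P)$ be the spectrum of $XB$, where $B\equiv UYU^*$. It is positive, and it depends only on $P$, since
\be\label{Z}
\sum_lZ_l^{\pm1}=\sum_{i,l}X_i^{\pm1}P_{il}Y_l^{\pm1},\qquad\prod_lZ_l=\prod_iX_iY_i.
\ee

\begin{lemma}\label{Lbig}
Let $g>1/2$. Then, with $C$ independent of $g$,
\be\label{Ng}
N_g\equiv\int_\cU H^{g-3/2}dP=\frac{C\,4^{-g}\,\Gamma(g)^3}{(g-1/2)\Gamma(3g)},
\ee
and every Jack polynomial $\phi_\lambda$ satisfies
\be\label{big}
\phi_\lambda(X)\phi_\lambda(Y)=\frac1{N_g}\int_\cU\phi_\lambda(Z(P))\,H(P)^{g-3/2}dP.
\ee
\end{lemma}

\begin{proof}
Fix two rows $i<j$ and denote the remaining row of $P$ by $r$. We may assume its entries are positive. The vectors
\be
s_l\equiv(2U_{il}\overline{U_{jl}},\ d_l)\in\C\times\R=\R^3,\qquad d_l\equiv P_{il}-P_{jl},
\ee
have sum zero and lengths $1-r_l$. They form a triangle of area $\sqrt{r_0r_1r_2}$, which is rotated when $U(2)$ acts on the two rows. Let $\zeta$ be the projection of the third unit vector onto the plane of this triangle, in a frame attached to it. At fixed $r$, the point $\zeta$ runs over the unit disc, and
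\be
d_l=s_l\cdot\zeta,\qquad 4H=r_0r_1r_2(1-|\zeta|^2),\qquad dP=C\sqrt{r_0r_1r_2}\,dr\,d\zeta.
\ee
This gives~\eqref{Ng}. Next, we define an operator acting at fixed $r$,
\be
\cA_{ij}\equiv\sum_{k,k'}(\delta_{kk'}-\zeta_k\zeta_{k'})\partial_{\zeta_k}\partial_{\zeta_{k'}}-2g\,\zeta\cdot\partial_\zeta.
\ee
It is in divergence form for the weight $(1-|\zeta|^2)^{g-3/2}$, and the boundary term vanishes for $g>1/2$. Hence $\int_\cU(\cA_{ij}F)H^{g-3/2}dP=0$ for every polynomial $F$ in $P$.

We claim that every symmetric polynomial $F$ satisfies
\be\label{inter}
\Big(\cL_X+\sum_{i<j}\frac{2X_iX_j}{(X_i-X_j)^2}\cA_{ij}\Big)F(Z)=(\cL F)(Z).
\ee
Both operators are of second order and annihilate constants. By the chain rule it suffices to compare their values, and the bilinear forms given by their second-order parts, on $p_{\pm1}\equiv\tr X^{\pm1}B^{\pm1}$ and $\det XB$. The determinant does not depend on $P$, and the comparisons involving it follow from homogeneity.

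For $k,k'\in\{1,-1\}$ we have
\be
\cA_{ij}p_k=-g(X_i^k-X_j^k)\big((B^k)_{ii}-(B^k)_{jj}\big),
\ee
from which both sides of~\eqref{inter} give $(1+2g)p_k$. The bilinear form of $\cA_{ij}$ has the value $s_l\cdot s_m-d_ld_m$ on $(d_l,d_m)$. Its value on $(p_k,p_{k'})$ is therefore
\be
(X_i^k-X_j^k)(X_i^{k'}-X_j^{k'})\,\re\big((B^k)_{ij}(B^{k'})_{ji}\big).
\ee
The form of $\cL_X$ contributes $kk'\sum_iX_i^{k+k'}(B^k)_{ii}(B^{k'})_{ii}$. The total is $kk'\,\tr(XB)^{k+k'}$, in agreement with the right-hand side. This proves~\eqref{inter}.

It follows that the integral in~\eqref{big} is an eigenfunction of $\cL_X$, with the eigenvalue of $\phi_\lambda$. It is a symmetric polynomial in $X$. By~\eqref{Z}, each elementary symmetric function of $Z$ is a combination of square-free monomials in $X$, so the monomials of the integral are dominated by $n$. Thus it is a multiple of $\phi_\lambda(X)$, and taking $X=\one$ gives~\eqref{big}.
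\end{proof}

To reach $g\le1/2$ we use a fractional integration by parts in the variable $H$. We say that a positive measure $m$ on $(0,\infty)$ has \emph{property (M)} if
\be
\tau\mapsto\int_{h>\tau}(1-\tau/h)^{-1/2}dm(h)
\ee
agrees almost everywhere on $(0,\infty)$ with a nonincreasing function. This property is preserved by dilations and by positive superpositions.

\begin{lemma}\label{Lmon}
For $|c|<1$, let $m^c$ be the image of the measure $(1-s^2)^{-1/2}ds$ on $(-1,1)$ under $h(s)\equiv(1+cs)(1-s^2)$. Then $m^c$ has property (M).
\end{lemma}

\begin{proof}
For $c=0$ the function at issue equals $\pi$ on $(0,1)$. By reflection we may thus assume $c>0$. For $0<\tau<\max_{[-1,1]}h$, the cubic $h-\tau$ has roots $s_3<-1/c<s_1<s_2$. Integrating around the two cuts of the square root and taking the residue at infinity, we find
\be
\Big(\int_{s_1}^{s_2}+\int_{s_3}^{-1/c}\Big)\sqrt{\frac{1+cs}{h(s)-\tau}}\,ds=\pi.
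\ee
The first integral is the function at issue, so we must show that the second one increases with $\tau$. Put $r\equiv-1-cs>0$ and $r_\pm\equiv r+1\pm c$. Then $h=rr_+r_-/c^2$ increases with $r$. The substitution $h=\tau\theta$ turns the second integral into
\be
\frac1c\int_0^1\frac{\sqrt{rh}}{dh/dr}\,\frac{d\theta}{\sqrt{\theta(1-\theta)}},\qquad\text{where}\quad c\,\frac{dh/dr}{\sqrt{rh}}=\frac{\sqrt{r_+r_-}}r+\frac{r_++r_-}{\sqrt{r_+r_-}}.
\ee
Both terms on the right decrease with $r$, which proves the lemma.
\end{proof}

Suppose that $X$ and $Y$ each have distinct entries. By~\eqref{Z}, the set
\be
\cU_Z\equiv\{P\in\cU\mid H(P)>0,\ Z(P)=Z\}
\ee
is an open subset of an affine plane. Let $m_Z$ be the image under $H$ of $H^{-1/2}$ times the area measure on $\cU_Z$.

\begin{lemma}\label{LM}
For almost all $(X,Y)$ and almost all $Z$, the measure $m_Z$ has property (M).
\end{lemma}

\begin{proof}
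By scaling we may assume $\det X=\det Y=1$. Put $W\equiv Z^{-1}$, and let superscripts label entries in decreasing order. The numbers
\be
c_1\equiv X^{(1)}Y^{(2)}W^{(3)},\quad c_2\equiv W^{(1)}X^{(2)}Y^{(3)},\quad c_3\equiv Y^{(1)}W^{(2)}X^{(3)}
\ee
have product $1$. If $c_1>1>c_2$, the assertion follows from Proposition~\ref{PB} and Lemma~\ref{Lmon}. For almost every triple $(X,Y,W)$, some cyclic permutation of it satisfies these inequalities. So we need only show that cyclic permutations preserve (M) almost everywhere.

Consider Haar measure on the triples $h_1,h_2,h_3\in SL(3,\C)$ with $h_1h_2h_3=1$. By unimodularity it is invariant under cyclic permutations. Let $X,Y,W$ be the spectra of $A\equiv h_1^*h_1$, $B\equiv h_2h_2^*$ and $h_3^*h_3$. Then $Z$ is the spectrum of $AB$. By the Cartan decomposition, the unitary matrix relating the eigenbases of $A$ and $B$ is Haar distributed. Up to normalization, $m_Z$ is therefore the conditional distribution of $H$ given $(X,Y,W)$.

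Jarlskog's identity~\cite{Jar85} states that
\be
|\det[A,B]|^2=4H\prod_{i<j}(X_i-X_j)^2(Y_i-Y_j)^2.
\ee
The left-hand side is cyclically invariant, because
\be
h_2\,[h_2^*h_2,h_3h_3^*]\,h_2^{-1}=[B,A^{-1}B^{-1}]=A^{-1}[A,B]A^{-1}B^{-1}.
\ee
Hence a cyclic permutation changes the conditional distribution only by a dilation.
\end{proof}

\begin{theorem}\label{Tnr}
Let $g>0$ and $X,Y\in(0,\infty)^3$. There is a probability measure $\pi^g_{X,Y}$, supported on the spectra of the matrices $XUYU^*$ with $U\in U(3)$, such that~\eqref{nr} holds for all $\lambda\in\C^3$.
\end{theorem}

\begin{proof}
By weak compactness it suffices to treat the pairs $(X,Y)$ covered by Lemma~\ref{LM}. For a continuous function $F$ on the compact set $Z(\cU)$, put
\be
V_F(\tau)\equiv\int_{\cU\cap\{H>\tau\}}F(Z(P))\,(H-\tau)^{-1/2}dP,\qquad\sigma_F\equiv-V_F',
\ee
with the derivative taken in the sense of distributions on $(0,\infty)$. By Lemma~\ref{LM} and Fubini's theorem, $\sigma_F$ is a positive measure when $F\ge0$. By linearity, $|\sigma_F|\le\max|F|\cdot\sigma_1$ for all real $F$. These measures have bounded support. For $\re g>1$, an integration by parts and the beta integral give
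\be\label{Mel}
M_F(g)\equiv\int\tau^{g-1}d\sigma_F(\tau)=\frac{\sqrt\pi\,\Gamma(g)}{\Gamma(g-1/2)}\int_\cU F(Z(P))H^{g-3/2}dP.
\ee

By~\eqref{Ng}, $M_1(g)$ is a constant multiple of $4^{-g}\Gamma(g)^4/(\Gamma(g+1/2)\Gamma(3g))$, which is holomorphic for $\re g>0$. Landau's theorem says that the Mellin transform of a positive measure is singular at its abscissa of convergence. Hence the integral defining $M_1(g)$ converges for $\re g>0$. It follows that every $M_F$ is holomorphic there.

For $g>0$, the positive functional $F\mapsto M_F(g)/M_1(g)$ now defines a probability measure $\pi^g_{X,Y}$ on $Z(\cU)$. By Lemma~\ref{Lbig} and~\eqref{Mel}, formula~\eqref{nr} holds for Jack polynomials when $g>1$. For a fixed partition both sides are real-analytic in $g>0$, so it holds for all $g>0$.

Finally, write $\lambda=(g,0,-g)+(n_1+n_2+n_3,n_2+n_3,n_3)$. The difference of the two sides of~\eqref{nr} is entire in $(n_1,n_2,n_3)$ and vanishes at nonnegative integers. By~\eqref{Opd} it is $O(\exp(C\sum_j|\re n_j|))$. Carlson's theorem, applied to each variable in turn, shows that it vanishes identically.
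\end{proof}

The generalized Bessel function of type $A_2$ is the locally uniform limit ${\mathcal J}_\lambda(x)=\lim_{\delta\to0}\phi_{\lambda/\delta}(e^{\delta x})$, cf.~Section~4 of~\cite{dJ06}.

\begin{corollary}\label{Cbes}
For $g>0$ and $x,y\in\R^3$ there is a compactly supported probability measure $\varpi$ on $\R^3$ such that
\be
{\mathcal J}_\lambda(x){\mathcal J}_\lambda(y)=\int{\mathcal J}_\lambda(z)\,d\varpi(z),\qquad\lambda\in\C^3.
\ee
\end{corollary}

\begin{proof}
We apply Theorem~\ref{Tnr} with $(X,Y,Z)=(e^{\delta x},e^{\delta y},e^{\delta z})$ and spectral variable $\lambda/\delta$. The resulting measures in $z$ are supported where $|z_l|\le\max|x_i|+\max|y_i|$. Any weak limit point as $\delta\to0$ has the required property.
\end{proof}

\appendix

\section{Uniform bounds on eigenfunctions and kernels}

We use the notation~\eqref{dx}. Bounds similar to~\eqref{A1} occur in~\cite{HR14,BDKKa}. We give a short proof that covers all three estimates.

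\begin{proposition}
For real arguments we have, with suitable $C,C(y),\eta>0$,
\begin{align}
|\Psi_n(x,v)|&\le C\min\big((1+\|x\|)^Ce^{-\beta d(x)},\ (1+\|v\|)^Ce^{-\hat\beta d(v)}\big),\label{A1}\\
|\cQ(\ga;y,z)|&\le\cQ(0;y,z)\le C(y)\,e^{-\beta d(z)-\beta\|z\|/2},\label{A2}\\
\cS(\hb;v,\ga)&\le Ce^{-\hat\beta d(\ga)-\eta\|\ga\|-\eta\|v\|},\qquad v\in\R^N,\ \ga\in\R_0^{N-1}.\label{A3}
\end{align}
\end{proposition}

\begin{proof}
For $x\in\R^n$ and $t\in\R^m$, let $k(s)\equiv\#\{j\mid x_j<s\}-\#\{l\mid t_l<s\}$. Counting the pairs of points separated by $s$, we get
\be
\Delta(x,t)\equiv\sum_{j,l}|x_j-t_l|-d(x)-d(t)=\int_\R k(s)\big(k(s)-n+m\big)\,ds.
\ee
By~\eqref{Kw} we have $\cS(b;x,t)\le C\exp(-\beta(d(x)+d(t)+\Delta(x,t)))$, and the density of $\mu_m(b;t)$ is $O(e^{2\beta d(t)})$.

If $m=n-1$, the integrand is nonnegative. Retaining only the values of $s$ outside $[\min x_j,\max x_j]$, we obtain
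\be\label{dist}
\Delta(x,t)\ge2\sum_l{\rm dist}\big(t_l,[\min x_j,\max x_j]\big).
\ee
The first bound in~\eqref{A1} now follows from~\eqref{rec} by induction, and the second one follows from~\eqref{dual}. By~\eqref{dist}, the function $d(v)+\Delta(v,\ga)$ vanishes on $\R^N\times\R_0^{N-1}$ only at the origin. It is continuous and homogeneous of degree one, so~\eqref{A3} results.

If $m=n$, then $\Delta(x,t)\ge\int|k(s)|ds$, which is the $\ell^1$-distance between the ordered rearrangements of $x$ and $t$. The integrand of $\cQ(0;y,z)$ is at most $C\exp(-\beta d(z)-\beta\sum_j\Delta(t^{j-1},t^j))$. We use one half of the sum for convergence of the integrals. The other half is at least $(\|z\|-\|y\|)/2$, which yields~\eqref{A2}.
\end{proof}

\section{Two cycles on a cubic surface}

The moments of $m_Z$ are periods of a cubic surface. We recompute them by slicing the surface into conics, using the planes through one of its lines. This classical device was applied to $E_6$ periods in~\cite{LW98}. The inequalities~\eqref{std} ensure that the line we choose gives a positive result.

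\begin{proposition}\label{PB}
Let $X_0>X_1>X_2$, $Y_1>Y_2>Y_0$ and $Z_1>Z_2>Z_3$. Assume that $\cU_Z$ is nonempty, that $X_1Y_2\ne X_2Y_1$, that $Z_l\ne X_iY_j$ for all $i,j,l$, and that
\be\label{std}
Z_1<X_0Y_2,\qquad Z_3>X_1Y_0.
\ee
Then $m_Z$ is a positive superposition of dilates of the measures $m^c$, $|c|<1$.
\end{proposition}

\begin{proof}
We rescale so that $X_1X_2=Y_1Y_2=1$, and put $D\equiv X_0Y_0=Z_1Z_2Z_3$. The matrix inequalities $X\le X_0$ and $UYU^*\ge Y_0$ give $Z_3<D<Z_1$, that is,
\be\label{ZZ}
Z_1Z_2>1>Z_2Z_3.
\ee
From now on $i,j\in\{1,2\}$. We write
\be
\chi(T)\equiv\prod_l(T-Z_l)=T^3-e_1T^2+e_2T-D,\qquad u_l\equiv Z_l+1/Z_l,
\ee
and $M_+\equiv X_1Y_1+X_2Y_2$, $M_-\equiv X_1Y_2+X_2Y_1$. Then $M_+>M_->2$, and $u_2<\min(u_1,u_3)$ by~\eqref{ZZ}.

\medskip\noindent\emph{Step 1: a family of cubics.}
We replace $(X_0,Y_0)$ by $(1/\ep,\ep D)$, and let $\ep$ vary over $[0,\ep_1]$, where $\ep_1\equiv1/X_0$. Define
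\be
\chi_\pm\equiv(T-D)(T^2-M_\pm T+1),\qquad\chi_{ij}\equiv(\ep T-Y_j)(T-\ep DX_i)(T-X_i^{-1}Y_j^{-1}).
\ee
These six polynomials lie in the space $\cV$ spanned by $T^3-D$, $T^2$ and $T$. The differences $\chi_{11}-\chi_{12}$ and $\chi_{11}-\chi_{21}$ are nonzero multiples of $T(T-\ep DX_1)$ and $T(\ep T-Y_1)$. Hence the six polynomials span $\cV$, and for $\ep>0$ the four $\chi_{ij}$ already do. Setting $\rho(T)\equiv\prod_j(\ep T-Y_j)\prod_i(T-\ep DX_i)$, we have
\be\label{chichi}
\chi_{11}\chi_{22}=\rho\cdot(T^2-M_+T+1),\qquad\chi_{12}\chi_{21}=\rho\cdot(T^2-M_-T+1).
\ee
By~\eqref{std}, $\rho$ is positive on $[Z_3,Z_1]$. Our assumptions thus imply that none of the six polynomials vanishes at any $Z_l$.

Let $E_\ep\subset\C^6$ be the three-dimensional affine space given by
\be\label{E}
y_+\chi_++y_-\chi_-+\sum_{i,j}v_{ij}\chi_{ij}=\chi,
\ee
and consider on it the cubic
\be
f\equiv y_+v_{12}v_{21}+y_-v_{11}v_{22}.
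\ee
We introduce nine linear forms,
\begin{gather}
p_{00}\equiv y_++y_-,\qquad p_{0j}\equiv v_{1j}+v_{2j},\qquad p_{i0}\equiv v_{i1}+v_{i2},\notag\\
p_{11}\equiv y_++\ep v_{22},\quad p_{22}\equiv y_++\ep v_{11},\quad p_{12}\equiv y_-+\ep v_{21},\quad p_{21}\equiv y_-+\ep v_{12}.
\end{gather}
Their common kernel is spanned by the vector $n$ with $y_\pm=\pm\ep$ and $v_{ij}=(-1)^{i+j+1}$. Comparing coefficients, we see that~\eqref{E} amounts to $p_{00}+\ep\sum v_{ij}=1$ and
\begin{align}
e_1&=Dp_{00}+\sum Y_jp_{0j}+\ep^2D\sum X_ip_{i0}+\sum X_iY_jp_{ij},\label{e1}\\
e_2&=p_{00}+\sum X_i^{-1}p_{i0}+\ep^2D\sum Y_j^{-1}p_{0j}+D\sum X_i^{-1}Y_j^{-1}p_{ij}.\label{e2}
\end{align}

Along each line in $E_\ep$ with direction $n$, the cubic $f$ is a monic quadratic. Let $H_\ep$ be its minimum, viewed as a function on the plane $E_\ep(\R)/\R n$. If one of the nine forms vanishes on such a line, the line contains a real point where both monomials of $f$ vanish. Thus none of the forms vanishes where $H_\ep>0$. Let $\Omega_\ep$ be the set where $H_\ep$ and all nine forms are positive. It is a union of components of $\{H_\ep>0\}$. It is bounded uniformly in $\ep$, by~\eqref{e1} and $\sum p_{i0}=\sum p_{0j}$.

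For $\ep=\ep_1$, multiplying $p_{0j}$ and $p_{i0}$ by $\ep$ turns the nine forms into a matrix $P$ with unit row and column sums, and \eqref{e1}--\eqref{e2} become~\eqref{Z}. Expanding $f$ about the point of the line with $y_-=0$, we find
\be
\ep^2H_\ep=P_{00}P_{12}P_{21}-\tfrac14(P_{00}-P_{11}P_{22}+P_{12}P_{21})^2=H(P).
\ee
Hence $\Omega_{\ep_1}$ is identified with $\cU_Z$.

\medskip\noindent\emph{Step 2: the surface $f=0$ in $E_\ep$ is smooth.}
At a singular point there is a linear functional $\Lambda$ on $\cV$ such that $\partial f/\partial y_\pm=\Lambda(\chi_\pm)$ and $\partial f/\partial v_{ij}=\Lambda(\chi_{ij})$. Since $f=0$, we get $\Lambda(\chi)=3f=0$ and
\be\label{cub}
\Lambda(\chi_+)\Lambda(\chi_{12})\Lambda(\chi_{21})=\Lambda(\chi_-)\Lambda(\chi_{11})\Lambda(\chi_{22}).
\ee
This cubic equation is nontrivial, as $\chi_+$ is not proportional to $\chi_-$, $\chi_{11}$ or $\chi_{22}$. By~\eqref{chichi} it holds for all multiples of the evaluation functionals at points $T\in\C$. These form the irreducible cubic cone $\Lambda(T)\Lambda(T^2)\Lambda(T^3-D)=\Lambda(T^2)^3-D\Lambda(T)^3$, so there are no other solutions. Hence either $\Lambda=0$, or $\Lambda$ is a nonzero multiple of evaluation at some $Z_l$.

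If $\Lambda=0$, each monomial of $f$ contains at most one nonzero coordinate. Then $\chi$ is a combination of one of $\chi_+,\chi_{12},\chi_{21}$ and one of $\chi_-,\chi_{11},\chi_{22}$. Every such pair has a common root, and this root is not a root of $\chi$, a contradiction.

In the second case, the six terms on the left of~\eqref{E} take the values $\pm c\ne0$ at $Z_l$, with the sign depending on the monomial of $f$ to which the coordinate belongs. Then $\chi'(Z_l)$ is $c$ times the logarithmic derivative of $\chi_+\chi_{12}\chi_{21}/(\chi_-\chi_{11}\chi_{22})=1$. This is impossible, since $Z_l$ is a simple root.

It follows that $dH_\ep\ne0$ wherever $H_\ep=0$. By Ehresmann's theorem, the closures $\overline{\Omega_\ep}$ form a trivial family of compact surfaces with boundary over $[0,\ep_1]$. In particular, $\Omega_0$ is nonempty. With $\xi(P)$ the point where $f$ attains its minimum on the line $P$, we obtain a continuous family of 3-chains with boundary in $f=0$,
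\be
\Gamma_\ep\equiv\{\xi(P)+itn\mid P\in\overline{\Omega_\ep},\ t\in\R,\ t^2\le H_\ep(P)\}.
\ee

\medskip\noindent\emph{Step 3: a pencil of conics.}
For $\theta\in[0,1]$ we put $u\equiv\theta M_++(1-\theta)M_-=\omega+1/\omega$, with $\omega>1$. We consider the points of $E_\ep$ with $y_+=\theta L$ and $y_-=(1-\theta)L$. There
\be
f=L\,q(v),\qquad q(v)\equiv\theta v_{12}v_{21}+(1-\theta)v_{11}v_{22}.
\ee
Writing $\ell_T(v)\equiv\sum v_{ij}\chi_{ij}(T)$, equation~\eqref{E} is equivalent to
\be\label{plane}
\ell_\omega(v)=\chi(\omega),\qquad\ell_{1/\omega}(v)=\chi(1/\omega),\qquad L=1-\ep\sum v_{ij}.
\ee
For $0<\theta<1$ the form $q$ has signature $(2,2)$. Its dual is $4/(\theta(1-\theta))$ times the form $\langle\ell,\ell\rangle\equiv(1-\theta)\ell_{12}\ell_{21}+\theta\ell_{11}\ell_{22}$. From~\eqref{chichi} we get
\be\label{ll}
\langle\ell_T,\ell_T\rangle=\rho(T)(T^2-uT+1).
\ee
Thus $\ell_\omega$ and $\ell_{1/\omega}$ are null vectors. Checking on the basis $T$, $T^2$, $(T-D)(T^2-uT+1)$ of $\cV$, we also have
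\be
\ell_D=\frac{D(D-1/\omega)}{\omega^2-1}\,\ell_\omega+\frac{D(D-\omega)}{\omega^{-2}-1}\,\ell_{1/\omega}.
\ee
Inserting this in~\eqref{ll} yields $\langle\ell_\omega,\ell_{1/\omega}\rangle=-(u^2-4)\rho(D)/2D^2\ne0$.

The matrix of $q$ bordered by $\ell_\omega$ and $\ell_{1/\omega}$ has determinant $-\langle\ell_\omega,\ell_{1/\omega}\rangle^2$. Hence $q$ has signature $(1,1)$ on their common kernel, including at $\theta=0,1$. So $q$ has a unique critical point $v_u$ on the plane~\eqref{plane}. The critical value is
\be\label{Ru}
R(u)=\frac{\theta(1-\theta)\chi(\omega)\chi(1/\omega)}{2\langle\ell_\omega,\ell_{1/\omega}\rangle}=\frac{D^3\theta(1-\theta)}{(u^2-4)\rho(D)}\prod_{l=1}^3(u-u_l).
\ee

Next, define
\be
n'_{ij}\equiv(-1)^{i+j+1}(1-\ep X_i)(1-\ep D/Y_j)(1-\ep^2DY_j/X_i).
\ee
The three bracketed factors are positive, so $q(n')>0$. Moreover, $\sum n'_{ij}\chi_{ij}=0$. Indeed, for $\ep>0$ only two terms survive at each of the four roots of $\rho$, and they cancel. Thus $n'$ lies in the common kernel, and $L$ is constant along $n'$. We choose $e_u$ in the kernel, $q$-orthogonal to $n'$ and with $q(e_u)=-1$, continuously in $(u,\ep)$. The plane~\eqref{plane} is then parametrized by
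\be\label{normal}
v=v_u+\sigma e_u+\frac{\tau\,n'}{\sqrt{q(n')}},\qquad q=R(u)-\sigma^2+\tau^2,\qquad L=L_0(u)+L_1(u)\sigma.
\ee

\medskip\noindent\emph{Step 4: the second chain.}
Let $I$ be the interval $\max(M_-,u_2)<u<\min(M_+,u_1,u_3)$. By~\eqref{Ru}, $R$ is positive on $I$ and vanishes at its endpoints. Taking
\be
u\in\overline I,\qquad\sigma=\sqrt{R(u)}\,s,\qquad\tau=i\sqrt{R(u)}\,t,\qquad s^2+t^2\le1,
\ee
in~\eqref{normal}, we get a second continuous family of 3-chains $\Gamma'_\ep$ with boundary in $f=0$.

We claim that $\Gamma'_0=\Gamma_0$. For $\ep=0$ we have $L=1$, $n'=n$ and $H_0=R(u)-\sigma^2$. On $\Omega_0$ we have $0<\theta<1$ and $R(u)>0$. Also, \eqref{e1} and~\eqref{e2} give $u<e_1-D$ and $u<(e_2-1)/D$ there. By~\eqref{ZZ}, at least one of the numbers
\be
u_1-(e_1-D)=\frac{(Z_1Z_2-1)(Z_1Z_3-1)}{Z_1},\qquad u_3-\frac{e_2-1}D=\frac{(1-Z_2Z_3)(1-Z_1Z_3)}D
\ee
is nonnegative. Hence $u<\max(u_1,u_3)$, and then $R(u)>0$ forces $u\in I$. Thus $\Omega_0$ is contained in the connected set $\{u\in I,\ \sigma^2<R(u)\}$. Being a nonempty union of components of $\{H_0>0\}$, it equals this set. This proves the claim.

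We also need the inequality
\be\label{LL}
L_0(u)>|L_1(u)|\sqrt{R(u)}>0,\qquad u\in I,\quad\ep>0.
\ee
For $\ep>0$ the $\chi_{ij}$ span $\cV$, so the equation $\sum v_{ij}\chi_{ij}=\chi$ defines a real line. This line is the subset $L=0$ of the plane~\eqref{plane}, whence $L_1\ne0$. By~\eqref{ll},
\be
\langle\ell_{Z_1},\ell_{Z_1}\rangle>0>\langle\ell_{Z_2},\ell_{Z_2}\rangle,\qquad u\in I.
\ee
The linear span of the line is the common kernel of $\ell_{Z_1}$ and $\ell_{Z_2}$, so $q$ has signature $(1,1)$ on it. Therefore $q$ takes a negative value on the line. By~\eqref{normal} this means $L_0^2>L_1^2R$. Since $L_0$ is continuous in $\ep$ and equals $1$ for $\ep=0$, we obtain~\eqref{LL}.

\medskip\noindent\emph{Step 5: comparison.}
Choose real affine coordinates $\xi$ on $E_\ep$ that depend analytically on $\ep$. For an integer $k\ge1$, let $\vartheta$ be a polynomial 2-form, analytic in $\ep$, with $d\vartheta=f^{k-1}d^3\xi$. By Stokes' theorem and Leray's residue formula, the integral of $f^{k-1}d^3\xi$ over either chain equals the integral of $df\wedge\vartheta/(2\pi if)$ over a tube around its boundary. By Step~2, the tube can be taken locally independent of $\ep$. Hence both integrals are real-analytic on $[0,\ep_1]$. Since $\Gamma_0=\Gamma'_0$, one tube serves for both chains near $\ep=0$, provided we orient them alike. The two integrals therefore agree for all $\ep$.

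We evaluate them at $\ep=\ep_1$. On $\Gamma_\ep$ we have $f=H_\ep-t^2$. On $\Gamma'_\ep$ we have $f=LR(1-s^2-t^2)$. Using $y_+$, $y_-$ and a coordinate along $n'$, we see that the volume form on $\Gamma'_\ep$ is a constant multiple of $LL_1R\,q(n')^{-1/2}du\,ds\,dt$. The two $t$-integrals produce the same beta function. Cancelling it, we are left with
\be
\int_{\Omega_\ep}H_\ep^{\,k}\,\frac{dP}{\sqrt{H_\ep}}=C\int_I\frac{|L_1|\,du}{\sqrt{q(n')}}\int_{-1}^1\Big[R\,(L_0+L_1\sqrt R\,s)(1-s^2)\Big]^k\frac{ds}{\sqrt{1-s^2}}
\ee
for all $k\ge1$. Here $C$ does not depend on $k$, and it is positive because both integrals are. A positive measure on a bounded subinterval of $(0,\infty)$ is determined by its moments of order $k\ge1$. In view of~\eqref{LL}, the proposition follows, with $c=L_1\sqrt R/L_0$.
\end{proof}

\end{document}
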